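\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Aut}{\mathrm{Aut}[\C^2]}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Automorphisms of length 10 and 12]{Normal subgroups generated by plane polynomial automorphisms of length 10 and 12}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of polynomial automorphisms of $\C^2$ with Jacobian determinant $1$. Furter and Lamy showed that $G$ is normally generated by any nontrivial element of length at most $8$, but not by a generic element of even length at least $14$. We settle the two missing lengths: a generic element of length $10$ or $12$ generates a proper normal subgroup of $G$, and this subgroup is free. The same holds for the fifth power of a generic H\'enon map in $G$. The length $10$ and the exponent $5$ are optimal.
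\end{abstract}

\maketitle

\section*{Introduction}

Write $\Aut$ for the group of polynomial automorphisms of the complex plane, and $G$ for the kernel of the Jacobian determinant. For $f\in G$, let $\langle f\rangle_N$ be the smallest normal subgroup of $G$ containing $f$. We determine how short an element $f\neq\id$ can be if $\langle f\rangle_N\neq G$.

Recall that $\Aut$ is the amalgamated product of the affine group $A$ and the elementary group $E$ over $B=A\cap E$. The \textbf{length} $|f|$ is the number of factors in a reduced expression of $f$ in this product.

Danilov \cite{Da} discovered that $G$ is not simple. His example, as corrected in \cite{FL}, is the thirteenth power of a H\'enon map and has length $26$. Furter and Lamy \cite[Theorems 1 and 2]{FL} proved that $\langle f\rangle_N=G$ whenever $f\ne\id$ and $|f|\le 8$. They also proved that $\langle f\rangle_N\ne G$ for generic $f$ of even length at least $14$, even if conjugation by $\Aut$ is allowed. They left the lengths $10$ and $12$ open, and described in \cite[\S5]{FL} the positively curved configurations that obstruct their method.

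Since then, Minasyan and Osin \cite{MO} have proved acylindrical hyperbolicity for plane automorphism groups over any field, and the small cancellation theorems of \cite{CL,DGO} have provided free normal subgroups generated by high powers of suitable elements (see the account in \cite{LL}). In another direction, Blanc \cite{Bl2} has shown that $G$ has no nontrivial proper closed normal subgroup. As far as we know, the bounds $8$ and $14$ have not been improved. We prove the following two theorems.

\begin{thm}\label{thm1}
A generic element of $G$ of even length at least $12$ has a normal closure in $\Aut$ which is strictly smaller than $G$.
\end{thm}

\begin{thm}\label{thm2}
A generic element $f\in G$ of length $10$ satisfies $\langle f\rangle_N\neq G$.
\end{thm}

The word generic has the same meaning as in \cite{FL}. Put $e(P)=(x+P(y),y)$, and write $f^{\pm1}=a_1e(P_1)\cdots a_le(P_l)$ with $a_i\in A\setminus E$. There is a constant $D$ such that, for any $d_1,\dots,d_l\ge D$, the conclusion holds for all $(P_1,\dots,P_l)$ off a hypersurface of $\prod_i\C[y]_{\le d_i}$. No condition is put on the $a_i$.

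The precise statements are Theorems \ref{thm:A} and \ref{thm:B}. They have an explicit hypothesis on the $P_i$, and they show that the normal subgroup is free and that $A\cap G$ and $E\cap G$ embed in the quotient. Theorem \ref{thm:B} also covers fifth powers. An element of length $9$ is conjugate to a shorter one, so together with \cite[Theorem 1]{FL} we obtain:

\begin{cor}
\begin{enumerate}
\item The least length of an element $f\in G\setminus\{\id\}$ with $\langle f\rangle_N\ne G$ is $10$.
\item Let $h=(y,-x-P(y))$ with $P$ generic of large degree. The least integer $n\ge1$ with $\langle h^n\rangle_N\ne G$ is $5$.
\end{enumerate}
\end{cor}

Theorem \ref{thm1} comes from a curvature count in the spirit of \cite{FL}, in which neighbouring regions are allowed to exchange curvature. Theorem \ref{thm2} needs another idea. An automorphism of length $10$ encodes five steps of a recurrence $x_{i-1}+x_{i+1}=-P_i(x_i)$. The multiplicative analogue $x_{i-1}x_{i+1}=1+x_i$ is the Lyness recurrence, which has period $5$. So the relation that we want to impose on $G$ already holds in a certain group $\Gamma$ of birational maps. This is a subgroup of the symplectic Cremona group studied in \cite{Bl1}, taken over a field of Puiseux series. An abstract logarithm sends two subgroups of $\Gamma$ to $A$ and $E$. We merge the troublesome parts of a diagram into faces labelled by $\Gamma$, and control these faces by the Hodge index theorem.

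Several tools are borrowed. Pictures are a classical dual form of van Kampen diagrams (see \cite{Ho}), and our pictures with three types of regions follow the Gersten--Stallings treatment of triangles of groups \cite{St}. Cantat and Lamy \cite{CL} used the hyperbolic geometry of the intersection form to construct normal subgroups of the Cremona group. Lemma \ref{lem:polygon} adapts the area argument of the $6$-theorem of Agol and Lackenby \cite{Ag,La}, written with Penner's $\lambda$-lengths \cite{Pe}.

Section \ref{sec:amalgam} fixes notation and states the hypothesis on the $P_i$. Pictures are introduced in section \ref{sec:pictures}, and Theorem \ref{thm1} is proved in section \ref{sec:12}. We study the group $\Gamma$ in section \ref{sec:gamma} and prove Theorem \ref{thm2} in section \ref{sec:10}. Section \ref{sec:remaining} says what is left open. The annex shows that our hypothesis is generic and gives explicit examples.

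\section{The amalgamated product}\label{sec:amalgam}

\subsection{Generalities}

The group $E$ consists of the maps $g=(\alpha x+Q(y),\bar g(y))$, where $\alpha\in\C^*$, $Q\in\C[y]$ and $\bar g$ is an affine bijection of $\C$. If $g_r=(\alpha_rx+Q_r(y),\bar g_r(y))$, the first component of $g_1\cdots g_n$ is
\begin{equation}\label{eq:product}
\alpha_1\cdots\alpha_n\,x+\sum_{r=1}^n\alpha_1\cdots\alpha_{r-1}\;Q_r\circ\bar g_{r+1}\circ\cdots\circ\bar g_n .
\end{equation}
We denote by $A_1,E_1,B_1$ the intersections of $A,E,B$ with $G$. Then $G=A_1*_{B_1}E_1$ \cite[\S1.4]{FL}. We set
$$a=(y,-x),\qquad \tau=(y,x),\qquad U(q)=(x+qy,y),$$
and identify linear maps with their matrices.

An automorphism is \textbf{elliptic} if it is conjugate to an element of $E$. Every element of $A$ is elliptic. Since $\Aut=GB$, an elliptic element of $G$ is conjugate in $G$ to an element of $E_1$. A subgroup with no nontrivial elliptic element acts freely on the Bass--Serre tree, and is therefore a free group \cite[I.3.3]{Se}.

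\subsection{Free families}

Let $(P_i)$ be a family of polynomials. A \textbf{letter} is a pair $(i,\ell)$, where $i$ is an index and $\ell$ is an affine bijection of $\C$.

\begin{defi}
The family $(P_i)$ is \textbf{$M$-free} if
$$\deg\sum_{r=1}^m c_r\,P_{i_r}\circ\ell_r\ \ge\ 2$$
whenever $1\le m\le M$, the $c_r$ belong to $\C^*$, and the letters $(i_r,\ell_r)$ are distinct.
\end{defi}

For each $M$ this condition is generic (Proposition \ref{prop:generic}). It is not affected if we replace $P_i$ by $cP_i\circ\ell$, with $c\ne0$, or add to it a polynomial of degree at most $1$. So it depends only on the double cosets $Be(P_i)B$, which are called \textbf{colors} in \cite{FL}.

\subsection{Normal forms}

The first part of the next lemma is the normal form of Friedland and Milnor \cite{FM}.

\begin{lem}\label{lem:normal}
Let $f=a_1e(P_1)\cdots a_le(P_l)$ with $a_i\in A\setminus E$. After conjugating $f$ in $\Aut$ and replacing each $P_i$ by a polynomial of the same color, we can obtain:
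\begin{enumerate}
\item $f=\tau e_1\cdots\tau e_l$ with $e_i=(\alpha_ix+P_i(y),y)$;
\item $f=ae(P_1)\cdots ae(P_l)$, provided that $f\in G$ and $l$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Indices are taken modulo $l$. As $A\setminus E=B\tau B$, the map $f$ is conjugate to $\tau g_1\cdots\tau g_l$ with $g_i\in Be(P_i)B$. Write $g_i=(x,\bar g_i(y))\,g_i'$, use the identity $\tau\circ(x,\bar g_i(y))=(\bar g_i(x),y)\circ\tau$, and absorb $(\bar g_i(x),y)$ into $g'_{i-1}$. This gives (1).

Since $\tau=a\circ(-x,y)$, we may replace $\tau$ by $a$ in (1). Then $f\in G$ means $\prod\alpha_i=1$. If $l$ is odd, there are $t_i\in\C^*$ with $t_{i+1}=\alpha_it_{i-1}$ for all $i$. With $d_i=(t_{i+1}x,t_iy)$ we find $d_{i-1}ae_id_i^{-1}=a\,e\big(t_{i-1}P_i(y/t_i)\big)$, which gives (2).
\end{proof}

Because $G$ is normal in $\Aut$, such a conjugation does not affect any of our statements.

\section{Pictures}\label{sec:pictures}

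\subsection{Patterns and holonomies}

Let $\D$ be a closed oriented disc. Consider, in its interior, a disjoint union of a finite trivalent graph and finitely many circles. The vertices of the graph are the \textbf{nodes}. Its edges and the circles are the \textbf{walls}; the word \textbf{edge} never refers to a circle. The closures of the complementary components are the \textbf{regions}.

We obtain a \textbf{pattern} by giving each region one of three types, called \textbf{$A$-region}, \textbf{$E$-region} and \textbf{face}, so that the two sides of each wall have different types. A wall has type $B$ if it separates an $A$-region from an $E$-region, type $S$ if it separates an $A$-region from a face, and type $J$ if it separates an $E$-region from a face.

Each node lies on one region and one edge of each type. A region $F$ is a compact planar surface, and each of its boundary components is either a circle without nodes or a cycle of edges of two alternating types. The \textbf{size} $n(F)$ is half the number of nodes on $F$. An \textbf{$A$-disc} is an $A$-region homeomorphic to a disc, and similarly for \textbf{$E$-discs}.

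Fix a finite set of base points on the walls and on $\partial\D$, containing the nodes and meeting $\partial\D$ and each circle. A \textbf{holonomy} on $F$ with values in a group assigns an element of this group to each homotopy class of paths in $F$ between base points, so that concatenation corresponds to the product. We add base points on walls when needed, by giving trivial holonomy to a path along the wall from a neighbouring base point. A holonomy restricts to subsurfaces. It extends over a band attached to the boundary, with any prescribed value on the core, and over a disc attached along a loop of trivial holonomy.

\subsection{Construction of a picture}

Let $H$ be $\Aut$ or $G$, and let $f=a_1e_1\cdots a_le_l$ with $a_i\in A\cap H$ and $e_i\in E\cap H$.

\begin{defi}
An \textbf{$f$-picture} over $H$ is a pattern with holonomies in $A\cap H$ on the $A$-regions and in $E\cap H$ on the $E$-regions, such that:
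\begin{itemize}
\item[(P1)] along a $B$-wall the holonomies of the two sides agree, and so lie in $B$;
\item[(P2)] $\partial\D$ lies in an $E$-region and has nontrivial holonomy;
\item[(P3)] each face is a disc of size $l$ whose $S$-edges and $J$-edges, read from a chosen node in a chosen direction, have holonomies $a_1,e_1,\dots,a_l,e_l$.
\end{itemize}
The $J$-edge that reads $e_i$ is said to have \textbf{index} $i\in\Z/l\Z$.
\end{defi}

By (P2), the region containing $\partial\D$ is not a disc.

\begin{lem}\label{lem:exist}
If the normal closure of $f$ in $H$ contains a nontrivial elliptic element, there exists an $f$-picture over $H$.
\end{lem}

\begin{proof}
Some $g\in (E\cap H)\setminus\{\id\}$ is a product of $m$ conjugates of $f^{\pm1}$. Let $Z_A,Z_E,Z_B$ be classifying spaces of $A\cap H$, $E\cap H$, $B\cap H$. The double mapping cylinder $Z=Z_A\cup(Z_B\times[0,1])\cup Z_E$ has fundamental group $H$. Hence there is a map from $\D$ minus $m$ open discs to $Z$ which sends $\partial\D$ to a loop of $Z_E$ representing $g$, and each other boundary circle to the loop $(a_1e_1\cdots a_le_l)^{\pm1}$. This loop crosses the cylinder $2l$ times. Make the map transverse to $Z_B\times\{1/2\}$. The preimage of this subspace gives the $B$-walls, the two halves of $Z$ give the holonomies, and the removed discs are the faces.
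\end{proof}

\subsection{A formula for the curvature}

\begin{lem}\label{lem:euler}
Let $w=w_1+w_2+w_3$. Give each region $F$ of a pattern the \textbf{charge} $w\chi(F)-w_i\,n(F)$, where $i=1,2,3$ according as $F$ is an $A$-region, an $E$-region or a face. The total charge is $w$.
\end{lem}

\begin{proof}
If there are $2\nu$ nodes, there are $3\nu$ edges, so $1=\chi(\D)=\sum\chi(F)-\nu$. The sizes of the regions of any given type add up to $\nu$.
\end{proof}

\section{The proof of Theorem \ref{thm1}}\label{sec:12}

By Proposition \ref{prop:generic}, Theorem \ref{thm1} is a consequence of the following statement.

\begin{thm}\label{thm:A}
Let $f=a_1e(P_1)\cdots a_le(P_l)$, where $l\ge6$, $a_i\in A\setminus E$ and $(P_1,\dots,P_l)$ is $5$-free. The normal closure of $f$ in $\Aut$ contains no nontrivial elliptic element.
\end{thm}

\begin{proof}
Put $f$ in the form $\tau e_1\cdots\tau e_l$ of Lemma \ref{lem:normal}. If the conclusion fails, choose an $f$-picture with as few faces as possible, and then with as few regions as possible. There is no disc of size $0$, as it could be merged with its neighbour. There is no disc of size $1$, as $\tau,e_i\notin B$.

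Call a $B$-edge with holonomy $b$ \textbf{matched} if $\bar b=\id$ and the $J$-edges at its two ends have the same index.

\medskip
\underline{Step 1.} \emph{Small $E$-discs.}
An $E$-disc of size $n\le5$ gives a relation $e_{i_1}^{\pm1}b_1\cdots e_{i_n}^{\pm1}b_n=\id$. Attach to its $r$-th $J$-edge the letter $(i_r,\ell_r)$, where $\ell_r=\bar b_r\cdots\bar b_n$. Since $\ell_1=\id$, a $B$-edge of the disc is matched exactly when the two neighbouring letters are equal. By \eqref{eq:product}, $\deg\sum c_rP_{i_r}\circ\ell_r\le1$ with all $c_r\ne0$. By $5$-freeness, the coefficients attached to any one letter add up to zero, so each letter that occurs does so at least twice. Consequently:
\begin{itemize}
\item if $n=2$ or $3$, all the $B$-edges are matched;
\item if $n=4$, at least two are matched, unless two letters alternate;
\item if $n=5$, there are at most two letters, so some $B$-edge is matched.
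\end{itemize}

\medskip
\underline{Step 2.} \emph{An $A$-disc of size $2$ has at most one matched edge.}
Its relation $\tau b\tau b'=\id$ forces $b=(\alpha x+\gamma,\beta y+\delta)$ and $b'^{-1}=(\beta x+\delta,\alpha y+\gamma)$. Suppose both edges are matched. Then $b=b'=\id$. Moreover the faces along the two $S$-edges have the same index $i$ next to $b$, and the same index $i\pm1$ next to $b'$. So they read $f$ with opposite orientations: they are distinct, and are mirror images of each other. Such a pair cancels. Indeed, the union of the two faces and a neighbourhood of the edge $b$ is a disc with boundary word $ww^{-1}$. It can be refilled by parallel strips of types $A$ and $E$, separated by walls of trivial holonomy. This contradicts minimality.

\medskip
Call a $B$-edge a \textbf{bridge} if it lies on an $A$-disc of size $2$ whose other $B$-edge lies on an $E$-disc of size $2$. By Steps 1 and 2, a bridge is not matched.

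\medskip
\underline{Step 3.} \emph{An $E$-disc of size $4$ has at most two bridges.}
Otherwise its letters alternate, and one of its $J$-edges lies between two bridges. Renumber so that this $J$-edge has index $0$, and let $F$ be its face. Let $b$ and $b'$ be the holonomies of the bridges leaving the terminal and the initial node of $e_0$.

The bridge $b$ leads to a face $F'$ which borders the same $E$-disc of size $2$ as the edge $e_1$ of $F$, along an edge of index $1$. Hence the $J$-edge at the far end of $b$ has index $0$ or $2$. Likewise the $J$-edge at the far end of $b'$ has index $0$ or $-2$. These two edges carry the same letter, and $l\ge6$, so both indices are $0$.

Thus $F'$ reads $e_0\tau e_1$ parallel to $F$. The three successive $B$-edges from $F$ to $F'$ have holonomies $b$, $b_1=\tau b\tau$ and $e_1^{-1}b_1e_1$. The second is matched and $b\in B$, so $b_1=(\alpha x+\gamma,y)$. Then
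$$e_1^{-1}b_1e_1=\big(\alpha x+\alpha_1^{-1}((\alpha-1)P_1(y)+\gamma),\,y\big)$$
lies in $B$ only if $\alpha=1$. So $b=(x,y+\gamma)$. In the same way, using $e_{-1}$, we get $b'=(x,y+\gamma')$.

The relation of our $E$-disc can be read so as to begin with $e_0^{-1}b'^{-1}e_0\,b\,e_0^{-1}$. In \eqref{eq:product}, both factors $e_0^{-1}$ contribute the coefficient $-\alpha_0^{-1}$. They are the only two occurrences of their letter, and this contradicts Step 1.

\medskip
\underline{Step 4.} \emph{Moving the charges.}
Apply Lemma \ref{lem:euler} with $(w_1,w_2,w_3)=(3,2,1)$, so that the total charge is $6$. Let each $E$-disc of size $2$ give $1$ across each of its $B$-edges. If the receiver is an $A$-disc of size $2$, let it pass this unit on across its bridge.

A face has charge $6-l\le0$. An $A$-disc of size $2$ ends with charge $0$, and any other $A$-region with at most $6\chi-2n\le0$. An $E$-region ends with at most $6\chi-n$, which is nonpositive unless it is a disc of size $2$, $3$, $4$ or $5$. In these four cases, Steps 1 and 3 bound the final charge by $2-2$, $0$, $-2+2$ and $-4+4$ respectively. So the total charge is at most $0$, a contradiction.
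\end{proof}

\section{A group of birational maps}\label{sec:gamma}

In this section and the next, $M=7500$, and $P_1,\dots,P_5$ satisfy one of the following hypotheses:
\begin{itemize}
\item[(H1)] the family $(P_1,\dots,P_5)$ is $M$-free;
\item[(H2)] $P_1=\dots=P_5$, and the one-term family $(P_1)$ is $M$-free.
\end{itemize}

\subsection{The group $\Gamma$}

Under (H1), let $\xi_1,\xi_2\in\C$ be algebraically independent over $\Q$. Under (H2), let $\xi_1=\xi_2=\xi$, where $\xi=(1-\sqrt5)/2$. Put
$$\xi_3=\frac{1+\xi_2}{\xi_1},\qquad\xi_4=\frac{1+\xi_1+\xi_2}{\xi_1\xi_2},\qquad\xi_5=\frac{1+\xi_1}{\xi_2}.$$
Then $\xi_{i-1}\xi_{i+1}=1+\xi_i$ for all $i\in\Z/5\Z$. This identity says that the Lyness map $\rho=(y,(1+y)/x)$ has order $5$. Under (H2) all the $\xi_i$ equal $\xi$.

Let $\kappa$ be the algebraic closure of $\Q(\xi_1,\xi_2)$, and let $\kk=\bigcup_n\kappa((t^{1/n}))$, which is algebraically closed. Let $\mathfrak m$ be the set of series of positive valuation, and $K=1+\mathfrak m$. The quotient $\kk^*/K\simeq\kappa^*\times\Q$ is countable. The formal logarithm identifies $K$ with $\mathfrak m$, a $\Q$-vector space with the cardinality of the continuum. We may therefore fix an isomorphism of abstract groups
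$$L\colon (K,\times)\longrightarrow(\C,+).$$

For $z\in\kk^*\setminus K$ put $r_z(y)=(y-z)/(1-z)$. Since $r_z(\beta)=1+(\beta-1)/(1-z)$, we have $r_z(K)\subset K$. Set $z_i=-1/\xi_i$, and consider the following birational maps of $\kk^2$:
$$T=\{(\alpha x,\beta y);\ \alpha,\beta\in K\},\qquad\sigma=(y,1/x),\qquad\epsilon_i=\Big(\frac{x}{r_{z_i}(y)},y\Big)=\Big(\frac{(1+\xi_i)x}{1+\xi_iy},y\Big).$$
With $d_i=(\xi_{i+1}x,\xi_iy)$ we have $\sigma\epsilon_i=d_{i-1}^{-1}\rho\,d_i$. Hence
\begin{equation}\label{eq:pentagon}
\sigma\epsilon_1\,\sigma\epsilon_2\,\sigma\epsilon_3\,\sigma\epsilon_4\,\sigma\epsilon_5=\id .
\end{equation}

\begin{defi}
Let $\Gamma=\langle T,\sigma,\epsilon_1,\dots,\epsilon_5\rangle$ and $S=\langle T,\sigma\rangle$. Let $J$ be the subgroup of all elements of $\Gamma$ whose second component lies in $\kk(y)$. Finally let $C=S\cap J=\langle T,\sigma^2\rangle$, so that $S\setminus C=\sigma C$.
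\end{defi}

\subsection{The subgroup $J$}

Let $\RR$ be the multiplicative group of those $R\in\kk(y)^*$ that have no zero or pole in $K$ and satisfy $R(K)\subset K$. Its elements are written uniquely as
$$R=c\,y^m\prod_{z\in\kk^*\setminus K}r_z^{n_z},\qquad c\in K,\quad m,n_z\in\Z .$$

\begin{lem}\label{lem:J}
Every $j\in J$ has the form $(x^\eta R(y),\beta y^\eta)$, with $\eta=\pm1$, $\beta\in K$ and $R\in\RR$. The \textbf{norm} $\|j\|=\sum|n_z|$ is zero if and only if $j\in C$.
\end{lem}

\begin{proof}
Write $j=(u,w)$. As $j$ is birational, $w$ is a homography in $y$, and $u$ is a homography in $x$ over $\kk(y)$. The generators of $\Gamma$ preserve the form $dx\wedge dy/xy$, so
$$\frac{x\,\partial_xu}{u}\cdot\frac{y\,w'}{w}=1 .$$
The first factor is thus independent of $x$, so the zero and the pole of $u$ are at $x=0,\infty$. Hence $u=x^\eta R(y)$, and then $w=\beta y^\eta$. The generators of $\Gamma$ and their inverses are defined at each point of $K^2$ and preserve $K^2$. The same is then true of $j$, so $\beta\in K$ and $R\in\RR$.

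At a point of $K^2$, the Jacobian matrix of a generator has entries of nonnegative valuation, and its reduction modulo $\mathfrak m$ does not depend on the point. By the chain rule this defines a morphism $\theta\colon\Gamma\to\mathrm{SL}_2(\kappa)$, with
$$\theta(T)=\{\id\},\qquad\theta(\sigma)=a,\qquad\theta(\epsilon_i)=U\big(-\xi_i/(1+\xi_i)\big).$$
Suppose $\|j\|=0$. Multiplying by an element of $C$, we may assume $j=(xy^m,y)$, so that $\theta(j)=U(m)$. Thus $U(m)$ is a word in $a$ and the $\theta(\epsilon_i)$. Under (H1), specialize this identity at $\xi_1=\xi_2=\xi$. Since $-\xi/(1+\xi)=2\cos\frac\pi5$, we find under either hypothesis that $U(m)$ lies in the group generated by $a$ and $U(2\cos\frac\pi5)$. This Hecke group is discrete in $\mathrm{SL}_2(\R)$ \cite[\S11.3]{Be}. As $2\cos\frac\pi5$ is irrational, $m=0$ and $j\in C$. The converse is clear.
\end{proof}

The norm is the number of zeros and poles of $R$ in $\kk^*$, with multiplicity. It satisfies $\|j^{-1}\|=\|j\|$ and $\|jj'\|\le\|j\|+\|j'\|$.

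\begin{lem}\label{lem:girth}
If $s_1j_1\cdots s_nj_n=\id$ with $n\ge1$, $s_i\in S\setminus C$ and $j_i\in J\setminus C$, then $n\ge5$.
\end{lem}

\begin{proof}
After absorbing elements of $C$ and renumbering, the relation is $\sigma j_n\cdots\sigma j_1=\id$. Let $w_i$, $i\in\Z/n\Z$, be the second component of $\sigma j_i\cdots\sigma j_1$. The first component is a constant multiple of $w_{i-1}^{\pm1}$. So $\kk(w_{i-1},w_i)=\kk(x,y)$, and
$$w_{i+1}=w_{i-1}^{\pm1}R_i(w_i),$$
where $R_i$ has a zero or a pole in $\kk^*$ by Lemma \ref{lem:J}. In particular $n\ne1$. We use $w_0,w_1$ as coordinates, and note that $w_{-1}=w_1^{\pm1}R_0(w_0)^{\pm1}$.

If $n=2$, then $R_1(w_1)$ is a power of $w_0$, which is absurd. If $n=3$, then $w_0^{\pm1}R_1(w_1)=w_1^{\pm1}R_0(w_0)^{\pm1}$, so $R_1$ is a monomial, which is also excluded. If $n=4$, then $w_3=w_{-1}$ gives
$$R_2\big(w_0^{\pm1}R_1(w_1)\big)=w_1^{m}R_0(w_0)^{\pm1}$$
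for some $m\in\Z$. Let $z\in\kk^*$ be a zero or pole of $R_2$. The left side has a zero or pole along the curve $w_0^{\pm1}R_1(w_1)=z$. The right side does not, because neither coordinate is constant on this curve.
\end{proof}

\subsection{The logarithm}

We call $b\in B_1$ \textbf{flat} if $\bar b$ has slope $\pm1$. The linear part of $b$ is then $\pm U(q)$, and $q=q(b)$ is its \textbf{shear}. Note that $q(b^{-1})=-q(b)$.

\begin{prop}\label{prop:log}
There are morphisms $S\to A_1$ and $J\to E_1$, which agree on $C$ and are both denoted by $\Phi$, with the following properties.
\begin{enumerate}
\item $\Phi$ is injective on $S$, it maps $T$ onto the group of translations, and $\Phi(\sigma)=a$.
\item $\Phi(\epsilon_i)=e(P_i)$. Every element of $J$ killed by $\Phi$ has the form $(xR(y),y)$.
\item Suppose that $\Phi(j_1)b_1\cdots\Phi(j_n)b_n=\id$, with $n\ge1$, $j_r\in J\setminus C$, $b_r\in B_1$ and $\sum\|j_r\|\le M$. Then $n\ge2$. If $n\le3$, all the $b_r$ are flat. If $n=2$, then $q(b_1)+q(b_2)=0$.
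\end{enumerate}
\end{prop}

\begin{proof}
The group $S$ acts faithfully on $K^2$. We define $\Phi$ on $S$ by transporting this action to $\C^2$ through $L\times L$. This gives (1).

Let $W$ be the group of maps $w(y)=\beta y^\eta$ with $\beta\in K$ and $\eta=\pm1$, and put $\hat w(y)=\eta y+L(\beta)$. The group $W$ has countably many orbits in $\kk^*\setminus K$. All of them are free except $-K$, because $z^2\in K$ implies $z\in\pm K$. Under (H1), the points $z_1,\dots,z_5$ lie in five different free orbits. Under (H2) they coincide and lie in a free orbit, and we keep only the index $1$ among $1,\dots,5$. Choose representatives $z_6=-1,z_7,z_8,\dots$ of the other orbits.

Let $d$ be the largest degree of $P_1,\dots,P_5$. For $\nu\ge6$ put
$$P_\nu=y^{d_\nu}+y^{d_\nu-1}+\dots+y^{d_\nu-2M+1},\qquad d_\nu=d+4M^2(\nu-5).$$
The enlarged family has the following property:
\begin{itemize}
\item[$(*)$] a nontrivial combination of the $P_\nu\circ\ell$ has degree at least $2$ if it involves at most $2M$ distinct letters, of which at most $M$ have $\nu\le5$.
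\end{itemize}
If all the indices are at most $5$, this is our hypothesis. Otherwise, by Lemma \ref{lem:explicit}, the terms with the largest index $\nu$ have a sum of degree greater than $d_\nu-4M^2$, and no other term reaches this degree.

Put $Q_\nu=-P_\nu$ for $\nu\neq6$, and $Q_6=y/2+P_6(y)+P_6(-y)$. The quotient of $\RR$ by the subgroup $Ky^\Z$ is free abelian. It has a basis formed by the functions $r_{z_\nu}\circ w$, where $w\in W$, with the restriction $\eta=1$ when $\nu=6$. So we can define a morphism $\Psi\colon\RR\to(\C[y],+)$ by
$$\Psi(cy^m)=L(c)+my,\qquad\Psi(r_{z_\nu}\circ w)=Q_\nu\circ\hat w .$$
The last formula remains true for $\nu=6$ and $\eta=-1$, because $r_{-1}(1/y)=r_{-1}(y)/y$ and $Q_6(-y)=Q_6(y)-y$. Hence $\Psi(R\circ w)=\Psi(R)\circ\hat w$ for all $R\in\RR$ and $w\in W$. It follows that
$$\Phi\big(x^\eta R(y),\beta y^\eta\big)=\big(\eta x+\Psi(R)(y),\ \eta y+L(\beta)\big)$$
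is a morphism from $J$ to $E_1$. It agrees with the first morphism on $C$ and satisfies (2).

We turn to (3). Let $R_r\in\RR$ be the function appearing in $j_r$. Up to a polynomial of degree at most $1$, $\Psi(R_r)$ is a combination of distinct letters of slope $\pm1$. This combination is nonempty by Lemma \ref{lem:J}. It has at most $2\|j_r\|$ terms, of which at most $\|j_r\|$ have $\nu\le5$. Let $\beta_r$ be the slope of $\bar b_r$, so that $\beta_1\cdots\beta_n=\pm1$. By \eqref{eq:product},
$$\deg\sum_rc_r\,\Psi(R_r)\circ\ell_r\le1,$$
where $c_r\ne0$ and $\ell_r$ has slope $\pm\beta_r\cdots\beta_n$. By $(*)$, the coefficients of each letter cancel. So each $\ell_r$ has, up to sign, the same slope as some other $\ell_{r'}$. This excludes $n=1$. For $n=2$ or $3$ it forces all the slopes to agree up to sign, so that every $\beta_r$ is $\pm1$.

Finally let $n=2$, and write $b_r=U(q_r)\Phi(s_r)$ with $s_r\in C$. An element of $\Phi(J)$ commutes with $U(q)$ up to a translation. So the relation becomes $\Phi(j)U(q_1+q_2)=\id$ with $j\in Cj_1Cj_2C$, and $\|j\|\le M$. The case $n=1$ shows that $j\in C$. Then $\Phi(j)$ has linear part $\pm\id$, whence $q_1+q_2=0$.
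\end{proof}

\subsection{Pencils}

A coset $gJ\in\Gamma/J$ determines the pencil of fibres of the rational function $y\circ g^{-1}$. Different cosets give different pencils, by the definition of $J$. Finitely many such pencils become base point free on a surface $Y$ obtained from $\mathbb P^1_\kk\times\mathbb P^1_\kk$ by blowing up points. Their general members are then smooth rational curves. We write $[gJ]$ for the class of such a curve, and put $[gS]=[gJ]+[g\sigma J]$. We have $[gJ]^2=0$ and $[gJ]\cdot[g\sigma J]=1$. Two different pencils have positive intersection number.

Let $\X=\Gamma/J\sqcup\Gamma/S$. For $u,v\in\X$ put $\lambda(u,v)=\sqrt{[u]\cdot[v]}$ if $u\ne v$, and $\lambda(u,u)=0$. This function does not depend on $Y$ and is $\Gamma$-invariant. For $u\ne v$, the number $\lambda(u,v)^2$ is a positive integer. For $u,v\ne c$ we set
$$d_c(u,v)=\frac{\lambda(u,v)}{\lambda(u,c)\,\lambda(v,c)} .$$

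\begin{lem}\label{lem:metric}
For each $c\in\X$, the function $d_c$ is a distance on $\X\setminus\{c\}$.
\end{lem}

\begin{proof}
Only the triangle inequality needs proof. By the Hodge index theorem, the intersection form of $Y$ has exactly one positive direction. For each $u\in\Gamma/S$ under consideration, adjoin an orthogonal vector of square $-2$, and let $\tilde u$ be its sum with $[u]$. For $u\in\Gamma/J$ let $\tilde u=[u]$. Then $\tilde u\cdot\tilde v=\lambda(u,v)^2$ in all cases. The enlarged form still has one positive direction, so it is negative semidefinite on the orthogonal of the isotropic vector $\tilde c$. We conclude with the identity
$$2\,d_c(u,v)^2=-\Big(\frac{\tilde u}{\tilde u\cdot\tilde c}-\frac{\tilde v}{\tilde v\cdot\tilde c}\Big)^2. \qedhere$$
\end{proof}

\begin{lem}\label{lem:displacement}
Let $j=(xR(y),y)\in J$ with $\|j\|>2500$. Then $d_J(u,ju)>10\pi$ for all $u\in\X\setminus\{J\}$.
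\end{lem}

\begin{proof}
Assume first that $u\in\Gamma/J$. Let $s$ and $c=[J]$ be the classes of the fibres of $x$ and of $y$. Let $\EE_i$ be the total transforms on $Y$ of the exceptional curves. With $\delta=[u]\cdot c=[ju]\cdot c$, write
$$[u]=\delta\Big(s+pc-\sum m_i\EE_i\Big),\qquad[ju]=\delta\Big(s+p'c-\sum m'_i\EE_i\Big).$$
The classes $\EE_i$ and $c-\EE_i$ are effective and $[u]$ is nef, so $0\le m_i\le1$. From $[u]^2=0$ we get $2p=\sum m_i^2$. The canonical class is $-2s-2c+\sum\EE_i$, so the adjunction formula gives
$$\sum m_i(1-m_i)=2-2/\delta<2 .$$
The same holds for the $m_i'$. For $m,m'\in[0,1]$ one has $(m-m')^2+m(1-m)+m'(1-m')\ge|m-m'|$. Therefore
\begin{equation}\label{eq:l1}
2\,d_J(u,ju)^2=\sum(m_i-m_i')^2\ \ge\ \sum|m_i-m'_i|-4 .
\end{equation}

On $Y$ we have $\operatorname{div}(x)=Z_0-Z_\infty+\sum\varepsilon_i\EE_i$, where $Z_0,Z_\infty$ are the strict transforms of the disjoint smooth curves $x=0$ and $x=\infty$, and $\varepsilon_i\in\{0,\pm1\}$. Let $z\in\kk^*$ be a zero or pole of $R$, of order $n_z$, and let $I(z)$ index the blown-up points lying over $y=z$. A general member $V$ of the pencil $u$ avoids the two points of $Z_0\cup Z_\infty$ where $y=z$. Hence
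$$\sum_{o\in V,\ y(o)=z}\operatorname{ord}_o(x|_V)=\delta\sum_{i\in I(z)}\varepsilon_im_i .$$
The map $j$ induces an isomorphism from $V$ to a general member of $ju$, which preserves $y$ and pulls $x$ back to $xR(y)$. So the left side increases by $\delta n_z$ when $u$ is replaced by $ju$. This gives $\sum_{I(z)}|m_i-m_i'|\ge|n_z|$. Summing over $z$ and using \eqref{eq:l1}, we find $2\,d_J(u,ju)^2\ge\|j\|-4$. Thus $d_J(u,ju)>35$.

Now let $u=gS$. One of $gJ$, $g\sigma J$, say $v$, differs from $J$. As $\lambda(u,v)=1$, we have $d_J(ju,jv)=d_J(u,v)\le1$. Hence $d_J(u,ju)>33>10\pi$.
\end{proof}

\begin{lem}\label{lem:polygon}
Let $m\ge2$, and let $c_i$, $i\in\Z/m\Z$, be distinct elements of $\X$. Assume that $d_{c_k}(c_i,c_{i+1})\le1$ whenever $k\ne i,i+1$. Then
$$\sum_kd_{c_k}(c_{k-1},c_{k+1})\le\pi(m-2).$$
\end{lem}

\begin{proof}
For $m=2$ both sides vanish, so let $m\ge3$. For two open horodiscs of the upper half-plane with different centres, let $\mu=\exp(\delta/2)$, where $\delta$ is their signed distance. They are disjoint if and only if $\mu\ge1$. If they are centred at $p,p'\in\R$ and have Euclidean diameters $r,r'$, then $\mu=|p-p'|/\sqrt{rr'}$. If the second is $\{\operatorname{Im}>1\}$, then $\mu=1/\sqrt r$.

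Write $\lambda_{ik}=\lambda(c_i,c_k)$. Let $p_m=\infty$ and $H_m=\{\operatorname{Im}>1\}$. Choose real numbers $p_1<\dots<p_{m-1}$ with $p_{i+1}-p_i=d_{c_m}(c_i,c_{i+1})$, and let $H_i$ be the horodisc at $p_i$ of diameter $\lambda_{im}^{-2}$. Then $\mu_{im}=\lambda_{im}$. For distinct $i,k<m$, Lemma \ref{lem:metric} gives
$$\mu_{ik}=|p_i-p_k|\,\lambda_{im}\lambda_{km}\ \ge\ \lambda_{ik},$$
with equality for consecutive indices. In particular the $H_i$ are disjoint.

Let $\Pi$ be the ideal polygon with vertices $p_1,\dots,p_m$. Its area is $\pi(m-2)$. Fix $k$, and move $H_k$ to $\{\operatorname{Im}>1\}$ by an isometry. A side $p_ip_{i+1}$ not ending at $p_k$ becomes a half-circle of diameter
$$\frac{\mu_{i,i+1}}{\mu_{ik}\,\mu_{i+1,k}}\le d_{c_k}(c_i,c_{i+1})\le1,$$
so it misses $H_k$. Therefore $\Pi\cap H_k$ is a vertical half-strip, of area
$$\frac{\mu_{k-1,k+1}}{\mu_{k-1,k}\,\mu_{k,k+1}}\ge d_{c_k}(c_{k-1},c_{k+1}).$$
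These half-strips are disjoint, and the inequality follows.
\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec:10}

\subsection{Minimal pictures}

We now allow faces of any shape, provided that they carry a holonomy in $\Gamma$.

\begin{defi}
A \textbf{$\Gamma$-picture} is a pattern with holonomies in $A_1$, $E_1$ and $\Gamma$ on the $A$-regions, $E$-regions and faces respectively, which satisfies (P1), (P2) and:
\begin{itemize}
\item[(P3$'$)] along an $S$-wall (resp. a $J$-wall), the holonomy of the face takes values in $S$ (resp. $J$), and the holonomy of the other side is its image under $\Phi$.
\end{itemize}
The \textbf{label} of an oriented wall is its holonomy, taken in the face if the wall has type $S$ or $J$.
\end{defi}

We shall prove that there is no $\Gamma$-picture. Define the \textbf{weight} of a face $F$ to be $0$ if it is a disc of size $0$, and the positive integer $2n(F)-2\chi(F)+1$ otherwise. Supposing that $\Gamma$-pictures exist, we fix one that minimizes, in lexicographic order, the number of nodes, the total weight and the number of regions.

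The \textbf{ports} of a face $F$ are its $J$-edges, its $J$-circles and its $S$-circles. Every boundary component of $F$ contains a port. An \textbf{arc} is a properly embedded interval in $F$ whose ends are interior points of ports. It is \textbf{essential} unless, together with an interval of a port, it bounds a disc in $F$. If an arc $\gamma$ goes from a port of type $H$ to a port of type $H'$, where $H,H'\in\{J,S\}$, and has holonomy $g$, we put $\lambda(\gamma)=\lambda(H,gH')$.

\begin{lem}\label{lem:minimal}
The minimal picture has the following properties.
\begin{enumerate}
\item No $S$-edge or $J$-edge has its label in $C$, and no $B$-edge has its label in $\Phi(C)$.
\item Any disc of size $0$ is an $E$-disc bounded by a $J$-circle whose label $j$ satisfies $j\notin C$ and $\Phi(j)=\id$.
\item A face which is a disc has size at least $5$.
\item Every essential arc $\gamma$ satisfies $\lambda(\gamma)\ne0$.
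\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose an edge has label $c$ or $\Phi(c)$, with $c\in C$. Give a narrow neighbourhood of this edge the type that occurs on neither of its sides. It becomes a band attached to the regions at the two ends of the edge. Give its core the holonomy $c$ or $\Phi(c)$, according to its type. As $c\in S\cap J$ and $\Phi(c)\in B_1$, we obtain a $\Gamma$-picture with two fewer nodes.

(2) If the boundary label is trivial, we merge the disc with its neighbour. This lowers the number of regions and does not raise the total weight. So the label is nontrivial, although the holonomy of the boundary in the disc is trivial. Since $\Phi$ is injective on $S$, only the stated case is possible.

(3) This follows from (1), (2) and Lemma \ref{lem:girth}.

(4) If $\lambda(\gamma)=0$, then $H=H'$ and $g\in H$. Give a narrow neighbourhood of $\gamma$ the type $E$ if $H=J$, or $A$ if $H=S$, and give its core the holonomy $\Phi(g)$. We obtain a $\Gamma$-picture with the same nodes, in which the face has been cut along $\gamma$. This raises its Euler characteristic by $1$. If it stays connected, its weight drops. If not, neither piece is a disc of size $0$, because $\gamma$ is essential, and the total weight drops by $1$. Both cases contradict minimality.
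\end{proof}

\subsection{Heavy walls}

A $J$-wall is \textbf{heavy} if it lies on an $E$-disc and its label has norm greater than $2500$. An $E$-disc with no heavy wall is \textbf{light}.

\begin{prop}\label{prop:heavy}
A face $F$ with $h\ge1$ heavy walls satisfies $n(F)-2\chi(F)\ge10h$.
\end{prop}

\begin{proof}
Choose $1-\chi(F)$ disjoint arcs that cut $F$ into a disc $\Delta$, in such a way that the integer $\sum\lambda(\gamma)^2$ is minimal. As $F$ is planar, each of these arcs joins two different boundary components. The boundary of $\Delta$ consists of
$$m=n(F)+2-2\chi(F)\ge2$$
\textbf{sides}, which are $S$-edges or copies of the arcs, alternating with $m$ \textbf{corners}, which are intervals of ports. Fix a base point of $\Delta$. To the $i$-th corner, of type $H$, attach $c_i=gH\in\X$, where $g$ is the holonomy of a path in $\Delta$ from the base point to this corner. An arc of $\Delta$ from the $i$-th to the $k$-th corner then has $\lambda(\gamma)=\lambda(c_i,c_k)$. We check the hypotheses of Lemma \ref{lem:polygon}.

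An arc of $\Delta$ between different corners is essential in $F$. Otherwise the disc that it cuts off would contain none of the chosen arcs, since these join different boundary components, and its two ends would lie in one corner. So the $c_i$ are distinct by Lemma \ref{lem:minimal}(4).

Let $k\ne i,i+1$. If the side between the corners $i$ and $i+1$ is an $S$-edge, then $\lambda(c_i,c_{i+1})=\lambda(J,\sigma J)=1$. Suppose it is a copy of a chosen arc $\gamma$. One of the two arcs of $\Delta$ joining the corner $k$ to the corners $i$ and $i+1$ separates the two copies of $\gamma$. Substituting it for $\gamma$ gives another system that cuts $F$ into a disc. By minimality,
$$\lambda(c_i,c_{i+1})\le\max\big(\lambda(c_i,c_k),\lambda(c_{i+1},c_k)\big).$$
In both cases $d_{c_k}(c_i,c_{i+1})\le1$. Call $d_{c_k}(c_{k-1},c_{k+1})$ the width of the $k$-th corner. By Lemma \ref{lem:polygon}, the widths add up to at most $\pi\big(n(F)-2\chi(F)\big)$.

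It remains to see that the corners contained in a heavy wall, with label $j$, have total width at least $10\pi$. Go along the wall, and follow each side that leaves it to the port at its other end, computing holonomies from the origin of the wall. This gives $u_0,\dots,u_r\in\X\setminus\{J\}$ such that the successive widths are the numbers $d_J(u_{s-1},u_s)$. Their sum is at least $d_J(u_0,u_r)$.

If the wall is a circle, then $u_r=ju_0$. The circle bounds an $E$-disc, so $\Phi(j)=\id$ and $j=(xR(y),y)$. If the wall is an edge, then $u_0=\sigma J$ and $u_r=j\sigma J$. The group $C$ fixes $\sigma J$, so we may multiply $j$ on the right by an element of $C$ and assume again that $j=(xR(y),y)$. In both cases Lemma \ref{lem:displacement} gives $d_J(u_0,u_r)>10\pi$.
\end{proof}

\subsection{Small discs}

Orient each $B$-edge as part of the boundary of its $A$-region. We call the edge flat if its label is flat, and then speak of its shear. A \textbf{thin} disc is a light $E$-disc of size $2$.

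\begin{lem}\label{lem:Edisc}
A light $E$-disc has size at least $2$. If its size is $2$ or $3$, its $B$-edges are flat. The two $B$-edges of a thin disc have opposite shears.
\end{lem}

\begin{proof}
Since $3\cdot2500=M$, this follows from Lemma \ref{lem:minimal}(1), (2) and Proposition \ref{prop:log}(3).
\end{proof}

An $S$-edge is \textbf{twisted} if the $B$-edges at its two ends are flat, one with shear $1$ and the other with shear $-1$. It is \textbf{tight} if it lies on an $A$-disc of size $3$ with three flat edges, and the $B$-edges at both of its ends lie on thin discs.

\begin{lem}\label{lem:Adisc}
An $A$-disc has size $n\ge2$. Moreover:
\begin{enumerate}
\item if $n=2$, it has no flat edge;
\item if $n=3$, it has no twisted edge, and if its three $B$-edges are flat, their shears are all equal to $1$ or all equal to $-1$;
\item if $n=4$ and all its $B$-edges are flat, it has no twisted edge;
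\item if $n=5$ and all its $B$-edges are flat, it has at most two twisted edges.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:minimal}, $n\ge1$, and the linear parts of the labels satisfy $ab_1\cdots ab_n=\pm\id$ with $b_r$ upper triangular. So $n\ne1$. The lower left entry of $aU(q_1)a\cdots U(q_r)a$ is
$$-1,\qquad q_1,\qquad1-q_1q_2,\qquad q_1q_2q_3-q_1-q_3$$
for $r=0,1,2,3$. By the relation, this entry vanishes if $q_1,\dots,q_r$ are the shears of $r=n-1$ consecutive flat edges. If all the edges are flat, it equals $\pm1$ for any $r=n-2$ consecutive shears.

For $n=2$, a flat edge would have shear $0$, hence a label in $\Phi(C)$, contrary to Lemma \ref{lem:minimal}(1). For $n=3$, any two flat edges satisfy $q_1q_2=1$, which gives (2). In case (3), a twisted edge would give the entry $2$. In case (4), two consecutive twisted edges would give $(q_1,q_2,q_3)=\pm(1,-1,1)$ and the entry $\mp3$.
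\end{proof}

\begin{lem}\label{lem:pentagon}
If a face is a disc of size $5$ and four of its $S$-edges are tight, then the fifth is twisted, and is not tight.
\end{lem}

\begin{proof}
Number the $J$-edges from $1$ to $5$ so that the $S$-edge between $i$ and $i+1$ is tight for $1\le i\le4$. Each $J$-edge then lies on a thin disc. Let $q_i,q_i'$ be the shears of the $B$-edges at the beginning and at the end of the $i$-th one. Lemma \ref{lem:Edisc} gives $q_i'=-q_i$, and Lemma \ref{lem:Adisc}(2) gives $q_{i+1}=q_i'=\pm1$ for $i\le4$. Hence $q_5'=(-1)^5q_1=-q_1$. So the fifth edge is twisted, and by Lemma \ref{lem:Adisc}(2) it is not tight.
\end{proof}

\subsection{The end of the proof}

By Lemma \ref{lem:normal} and Proposition \ref{prop:generic}, Theorem \ref{thm2} follows from case (H1) of the next statement. Case (H2) is the result on fifth powers.

\begin{thm}\label{thm:B}
Let $f=ae(P_1)\cdots ae(P_5)$, where the $P_i$ satisfy {\rm(H1)} or {\rm(H2)}. Then $\langle f\rangle_N$ contains no nontrivial elliptic element.
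\end{thm}

\begin{proof}
Otherwise Lemma \ref{lem:exist} provides an $f$-picture over $G$. Label the edges of its faces by $\sigma$ and $\epsilon_i$ in place of $a$ and $e(P_i)$. By \eqref{eq:pentagon} and Proposition \ref{prop:log}, this is a $\Gamma$-picture. So there is a minimal $\Gamma$-picture.

Give its $A$-regions the charge $12\chi-6n$, and its other regions the charge $12\chi-3n$. By Lemma \ref{lem:euler} the total is $12$. We move charges across walls by four rules.
\begin{itemize}
\item[(a)] An $E$-disc which is not light gives $12$ across one of its heavy walls.
\item[(b)] A light $E$-disc gives $3$ across each $B$-edge if it has size $2$, and $1$ across each $B$-edge if it has size $3$.
\item[(c)] Across each tight edge, the $A$-disc gives $1$ to the face.
\item[(d)] A face as in Lemma \ref{lem:pentagon} gives $1$ across its twisted edge.
\end{itemize}
We show that all final charges are nonpositive, which is a contradiction.

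\medskip
\underline{$E$-regions.} They receive nothing. The initial charge is at most $12$, and is positive only for discs of size at most $3$. By Lemma \ref{lem:Edisc}, rules (a) and (b) remove it.

\medskip
\underline{Faces.} A face with $h$ heavy walls ends with at most $12\chi-2n+12h$. If $h\ge1$, Proposition \ref{prop:heavy} gives
$$12\chi-2n+12h=8\chi-2(n-2\chi)+12h\le8-8h\le0 .$$
If $h=0$, the bound is nonpositive unless the face is a disc of size $5$, by Lemma \ref{lem:minimal}(3). Such a disc starts with $-3$. By Lemma \ref{lem:pentagon}, either it receives at most $3$, or it receives $4$ and gives $1$.

\medskip
\underline{$A$-regions.} An $A$-region receives at most $3$ across each flat edge, at most $1$ across each twisted edge, and nothing else. So it ends with at most $12\chi-2n$, and only discs of size $2\le n\le5$ need attention. We use Lemma \ref{lem:Adisc}.
\begin{itemize}
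\item For $n=2$, the charge is $0$ and nothing is received.
\item For $n=3$, the initial charge is $-6$ and there is no twisted edge. If some $B$-edge is not flat, the disc receives at most $6$. Otherwise, let $r$ be the number of its $B$-edges that lie on thin discs. It receives at most $3+2r$. This is at most $5$ if $r\le1$. If $r=2$ it receives at most $7$ and gives $1$. If $r=3$ it receives $9$ and gives $3$.
\item For $n=4$, the initial charge is $-12$. The disc receives at most $12$ if all its $B$-edges are flat, and at most $9+2$ otherwise.
\item For $n=5$, the initial charge is $-18$. The disc receives at most $15+2$ if all its $B$-edges are flat, and at most $12+3$ otherwise. \qedhere
\end{itemize}
\end{proof}

\section{The remaining questions}\label{sec:remaining}

In length $10$ we have treated the normal closure in $G$. We do not know whether the normal closure in $\Aut$ of a generic element of $G$ of length $10$ is also smaller than $G$. Our argument uses the Jacobian condition in Lemma \ref{lem:Adisc}(1). For $j=(xR(y),y)\in J$, the map $(2x,y)$ conjugates $\Phi(j)$ to $\Phi(j^2)$, and its conjugate by $a$ lies in $B$. Over $\Aut$, a thin disc could therefore be adjacent to $A$-discs of size $2$, which cannot absorb its charge.

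We have made no attempt to optimize the degrees. Proposition \ref{prop:generic} gives $D=90$ in Theorem \ref{thm1} and $D=3\cdot7500\cdot7501$ in Theorem \ref{thm2}, whereas $D=8$ suffices in \cite{FL} for lengths at least $14$. The behaviour of automorphisms of length $10$ or $12$ with factors of small degree remains open.

\section*{Annex: genericness of free families}

\subsection*{A. A dimension count}

\begin{prop}\label{prop:generic}
Let $M\ge1$ and $d_1,\dots,d_l\ge3M(M+1)$. In $V=\prod_i\C[y]_{\le d_i}$, the families that are not $M$-free are contained in a hypersurface.
\end{prop}

\begin{proof}
It is enough to treat a fixed $m\le M$ and fixed indices $i_1,\dots,i_m$. The admissible parameters $(c_r,\ell_r)$ form a variety of dimension $3m$. For a given parameter, consider the linear map
$$\Sigma\colon V\to\C[y],\qquad(P_i)\mapsto\sum_rc_r\,P_{i_r}\circ\ell_r .$$
The maps $\ell_r$ with $i_r=i_1$ are distinct. So we can choose $3M+3$ points $y_s$ such that the numbers $\ell_r(y_s)$, for these $r$, are all distinct. There are at most $d_{i_1}$ such numbers, and by interpolation $P_{i_1}$ can take any values at them. Hence $\Sigma$ has rank at least $3M+3$, and $\Sigma^{-1}(\C[y]_{\le1})$ has codimension at least $3M+1$. As the parameter varies, these subspaces cover a constructible set of dimension at most $\dim V-1$.
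\end{proof}

\subsection*{B. Explicit examples}

\begin{lem}\label{lem:explicit}
Let $m\ge1$, $d>m^2$ and $P=y^d+y^{d-1}+\dots+y^{d-m+1}$. A nontrivial linear combination of at most $m$ polynomials $P\circ\ell$, where the $\ell$ are distinct affine bijections, has degree greater than $d-m^2$.
\end{lem}

\begin{proof}
Identify $\C[y]_{\le d}$ with $\C[t]/(t^{d+1})$ by sending $y^{d-i}/(d-i)!$ to $t^i$. Differentiation becomes multiplication by $t$. The image $p(t)$ of $P$ is a polynomial of degree $m-1$ with no zero coefficient, and the image of $P(\beta(y+\gamma))$ is $\beta^dp(t/\beta)\exp(\gamma t)$. By the Vandermonde determinant, the polynomials $p(t/\beta)$ for at most $m$ distinct values of $\beta$ are linearly independent. So our combination is the truncation of a nonzero function $\sum_\gamma p_\gamma(t)\exp(\gamma t)$, with at most $m$ terms and $\deg p_\gamma<m$. This function solves a linear differential equation with constant coefficients of order at most $m^2$. Its order of vanishing at $0$ is therefore less than $m^2$.
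\end{proof}

\begin{exple}
Put $P_i=y^{d_i}+y^{d_i-1}+\dots+y^{d_i-M+1}$ with $d_i=iM^2+1$. Applying Lemma \ref{lem:explicit} to the largest index in a combination shows that this family is $M$-free. For $M=5$, Theorem \ref{thm:A} applies to $ae(P_1)\cdots ae(P_6)$, which has length $12$. For $M=7500$, Theorem \ref{thm:B} applies to $ae(P_1)\cdots ae(P_5)$ and to $(ae(P_1))^5$, which have length $10$.
\end{exple}

\end{document}
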